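\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Griggs--Yeh conjecture for maximum degree at least 3600}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$L(2,1)$-labeling} of a graph assigns nonnegative integers to its vertices so that adjacent vertices get labels at least $2$ apart and vertices at distance $2$ get different labels. Griggs and Yeh conjectured in 1992 that the labels $0,\ldots,\Delta^2$ suffice for every graph of maximum degree $\Delta\ge2$. Havet, Reed, and Sereni confirmed this for $\Delta$ larger than about $10^{69}$.

We prove the conjecture for every $\Delta\ge3600$. We also show that the labels $0,\ldots,\Delta^2+410$ suffice for every $\Delta$. The proofs are deterministic. They study an extremal partial labeling, with ties broken by counting components of an auxiliary graph. We do not settle the conjecture for $3\le\Delta<3600$.

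\medskip\noindent\emph{Keywords}: graph coloring; square coloring; $L(2,1)$-labeling; channel assignment; Brooks's Theorem
\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and write $N(v)$ for the set of neighbors of a vertex $v$. Two distinct vertices are \emph{near} if their distance is at most $2$. A \emph{square clique} is a set of pairwise near vertices. An \emph{$L(2,1)$-labeling} of a graph $G$ assigns nonnegative integers to the vertices so that near vertices get different labels and adjacent vertices get labels that differ by at least $2$. The least possible value of the largest label is denoted $\lambda(G)$.

\subsection{Labeling graphs of given maximum degree}

In a graph of maximum degree $\Delta$, a vertex is near at most $\Delta^2$ others, so $\Delta^2+1$ colors suffice to give near vertices different colors. Griggs and Yeh predicted that the extra condition on adjacent vertices does not raise this bound.

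\begin{conj}[Griggs and Yeh~\cite{GY}]\label{conj}
Every graph $G$ of maximum degree $\Delta\ge2$ satisfies $\lambda(G)\le\Delta^2$.
\end{conj}

They proved $\lambda(G)\le\Delta^2+2\Delta$. This was lowered to $\Delta^2+\Delta$ by Chang and Kuo~\cite{CK}, to $\Delta^2+\Delta-1$ by Kr\'al' and \v Skrekovski~\cite{KS}, and, for $\Delta\ge3$, to $\Delta^2+\Delta-2$ by Gon\c calves~\cite{Go}. The conjecture is known for graphs of diameter $2$~\cite{GY}, for planar graphs with $\Delta\ne3$~\cite{BKMQ}, for Hamiltonian graphs with $\Delta=3$~\cite{Ka}, and for graphs of small order~\cite{Fr}. See~\cite{Cr} for a survey.

The closest earlier result is due to Havet, Reed, and Sereni~\cite{HRS}. Using the probabilistic method, they proved Conjecture~\ref{conj} for all sufficiently large $\Delta$, with a threshold of about $10^{69}$. (Their theorem also covers $L(p,1)$-labelings.) Our main result lowers the threshold to $3600$.

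\begin{thm}\label{main}
Every graph $G$ of maximum degree $\Delta\ge3600$ satisfies $\lambda(G)\le\Delta^2$.
\end{thm}

It follows from~\cite{HRS} that $\lambda(G)\le\Delta^2+C$ for an absolute constant $C$, which is again of order $10^{69}$. Part of our argument gives a much smaller constant, and improves the bound of Gon\c calves for every $\Delta\ge413$.

\begin{thm}\label{additive}
Every graph $G$ of maximum degree $\Delta$ satisfies $\lambda(G)\le\Delta^2+410$.
\end{thm}

These results fall short of the full conjecture: they leave the range $3\le\Delta<3600$ unresolved.

\subsection{Extremal partial labelings}

Our starting point is the method of Choi and Liu~\cite[Section 4]{CL} for packing list colorings of subcubic graphs. They take an extremal partial coloring and break ties by minimizing a number of components. Exchanges between colored and uncolored vertices then restrict an auxiliary subgraph of the square, to which a Brooks-type theorem applies.

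We combine this scheme with partitions that minimize the number of edges inside parts. These go back to Lov\'asz~\cite{Lo}, Catlin~\cite{Ca}, and Mozhan~\cite{Mo}. Lemma~\ref{hole}, the exchanges that follow it, and the word ``club'' are adapted from the treatment of Mozhan's partitions by Cranston and Rabern~\cite{CR}. Handling large cliques separately, by swapping labels inside them, also has a precedent in~\cite{HRS}. Here the tie-break on components shows that a counterexample contains many very large square cliques, and a discharging argument shows that these cannot coexist.

We use Brooks's Theorem in the following form, which is a special case of a theorem on DP-coloring.

\begin{thm}[Bernshteyn, Kostochka, and Pron~\cite{BKP}]\label{DP}
Let $Z\ne K_4$ be a connected graph of maximum degree at most $3$. Give each vertex a list of three colors, and each edge a matching between the lists of its ends. Then one can choose a color from each list so that no two chosen colors are matched.
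\end{thm}

Section~\ref{sec:ex} recalls two examples. Theorem~\ref{main} is proved in Section~\ref{sec:main}, where Sections~\ref{sec:opt} and~\ref{sec:cl} find and describe the large square cliques, Section~\ref{sec:red} restricts their surroundings, and Section~\ref{sec:dis} does the discharging. Theorem~\ref{additive} is proved in Section~\ref{sec:add}. The last section lists open questions.

\section{Examples}\label{sec:ex}

The following two examples are well known; see~\cite{GY}.

\begin{example}
A $\Delta$-regular graph of diameter $2$ on $\Delta^2+1$ vertices has $\lambda\ge\Delta^2$.
\end{example}

Indeed, all of its vertices need different labels. Such graphs exist for $\Delta\in\{2,3,7\}$.

\begin{example}\label{plane}
The incidence graph of a projective plane of order $\Delta-1$ is $\Delta$-regular and has $\lambda\ge\Delta^2-\Delta$.
\end{example}

Here the $\Delta^2-\Delta+1$ points form a square clique. Hence, for infinitely many $\Delta$, the bound in Theorem~\ref{main} is within $\Delta$ of the truth. The example also shows that a large square clique may span no edge at all. We exclude this for the cliques in our proof in Lemma~\ref{inside}.

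\section{Proof of Theorem~\ref{main}}\label{sec:main}

Sections~\ref{sec:opt} and~\ref{sec:cl} are used for both theorems, so there we allow $s\ge0$ extra labels. Let $\Delta\ge\max\{38,s+3\}$ and $q=\Delta^2+s+1$. The \emph{labels} are $0,\ldots,q-1$.

Suppose some graph of maximum degree $\Delta$ has no $L(2,1)$-labeling with these labels. It is a subgraph of a $\Delta$-regular graph $G$, which has none either. A \emph{labeling} of a set of vertices is an assignment of labels to that set that obeys the two conditions, with distances measured in $G$. Fix a minimal set $U\subseteq V(G)$ that has no labeling. A \emph{state} is a pair $(v,\varphi)$, where $v\in U$ and $\varphi$ is a labeling of $U-v$. We call $v$ the \emph{hole}.

A \emph{ray} from $u$ is a path of length $1$ or $2$ starting at $u$. There are exactly $\Delta^2$ of them. Each ray from $u$ ending at a vertex labeled $b$ gives a \emph{direct hit} on $b$ at $u$. Each neighbor of $u$ labeled $b$ gives a \emph{side hit} on $b-1$ and on $b+1$ at $u$. There are at most $\Delta^2+2\Delta$ hits at $u$, and $u$ can receive any label that is not hit at $u$. Thus \emph{in every state, every label is hit at the hole.}

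\subsection{Optimal States}\label{sec:opt}

Let $k=\lfloor q/3\rfloor$, so $3k\ge\Delta^2-1$. For $0\le j<k$, \emph{block $j$} consists of the labels congruent to $j$ modulo $k$, and block indices are read modulo $k$. Block $j$ contains the \emph{standard} labels $j,j+k,j+2k$. At most two blocks contain a fourth label.

Given a state, let $V_j$ be the set of vertices with a label in block $j$. Define a graph $F$ on the labeled vertices. Join two vertices if they are near and lie in the same $V_j$, or if they are adjacent in $G$ and lie in consecutive sets $V_j,V_{j+1}$. As long as vertices keep their blocks, only edges of $F$ impose constraints, and each $F$-neighbor of a vertex forbids at most one label of its block. In particular, a vertex with at most two labeled $F$-neighbors can receive a standard label. The word ``neighbor'' alone always refers to $G$.

For a vertex $z$, let $p_j(z)=|N(z)\cap(V_{j-1}\cup V_{j+1})|$, and let $w_j(z)$ be $p_j(z)$ plus the number of vertices of $V_j$ near $z$. So $w_j(z)$ is the degree that $z$ would have in $F$ if it were placed in $V_j$. We have
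\begin{equation}\label{budget}
\sum_j p_j(z)\le2\Delta\qquad\text{and}\qquad\sum_j\bigl(w_j(z)-3\bigr)\le2\Delta+1 .
\end{equation}

A component of $F$ contained in a single $V_j$ is a \emph{club} if it is a $K_3$, and a \emph{pair} if it is a $K_2$. A state is \emph{optimal} if it minimizes $|E(F)|$ over all states and, subject to this, minimizes the number of clubs.

\begin{lemma}\label{hole}
Let $v$ be the hole of an optimal state, and let $j$ be a block.
\begin{enumerate}
\item[(a)] We have $w_j(v)\ge3$.
\item[(b)] If $w_j(v)=3$ and $p_j(v)=0$, then the three vertices of $V_j$ near $v$ form a club.
\item[(c)] If $v$ is near both vertices of a pair in $V_j$, then $w_j(v)\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $v$ can be labeled. If (c) fails, unlabel the pair, give $v$ a standard label of block $j$, and relabel the pair greedily. In both cases $U$ is labeled, a contradiction.

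For (b), add $v$ to $V_j$, and let $Z$ be the component containing $v$ in the enlarged graph $F$. Suppose $Z$ has a vertex of degree at least $4$, and let $v=v_0,\ldots,v_r$ be a shortest path in $Z$ to such a vertex. Unlabel $v_1,\ldots,v_r$. Then give $v_0,\ldots,v_{r-1}$, in this order, standard labels of their blocks. Each has at most two labeled $F$-neighbors at its turn. The result is a state with hole $v_r$ and fewer edges in $F$, a contradiction.

So $Z$ has maximum degree at most $3$. If $Z\neq K_4$, then Theorem~\ref{DP} relabels $Z$ with standard labels, and $U$ is labeled. Hence $Z=K_4$, and $Z\subseteq V_j\cup\{v\}$ because $p_j(v)=0$.
\end{proof}

In case (b), we call the block and its club \emph{tight} for $v$. An \emph{exchange} takes a vertex $u$ of a tight club, gives its label to $v$, and makes $u$ the hole. The new state is optimal. It has the same components of $F$, except that $v$ replaces $u$ in that club.

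Fix an optimal state, and call a state \emph{reachable} if it arises from this one by a sequence of exchanges. Let $W$ be the set of holes of reachable states. In every reachable state, each vertex of $W$ other than the hole lies in a club, and the tight clubs are contained in $W$. All reachable states have the same pairs.

By~\eqref{budget} and Lemma~\ref{hole}(a), at most $4\Delta+1$ blocks are not tight for the hole. Therefore, in every reachable state,
\begin{equation}\label{tight}
\text{the tight clubs contain at least $\Delta^2-12\Delta-4$ vertices.}
\end{equation}

The next lemma is where the tie-break is used.

\begin{lemma}\label{club}
In an optimal state, let $z$ lie in a club in $V_i$, and let $j\ne i$. Then $w_j(z)\ge2$. If $w_j(z)=2$, then the two vertices counted by $w_j(z)$ form a pair in $V_j$.
\end{lemma}

\begin{proof}
If $w_j(z)\le2$, move $z$ to $V_j$ with a standard label. This changes $|E(F)|$ by $w_j(z)-2$, so $w_j(z)=2$. The move destroys a club, so it must create one. The new club consists of $z$ and a former pair.
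\end{proof}

For $z\in W$, let $\delta(z)$ be $\Delta^2+1$ minus the largest size of a square clique in $W$ that contains $z$.

\begin{lemma}\label{average}
We have $\sum_{z\in W}\delta(z)\le37\Delta|W|$.
\end{lemma}

\begin{proof}
Fix a reachable state, and let $z\in W$ lie in $V_i$. Let $J(z)$ be the set of blocks containing a pair both of whose vertices are near $z$. Applying Lemma~\ref{hole}(a),(c) and~\eqref{budget} to a reachable state with hole $z$ gives $|J(z)|\le\Delta$. Call block $j$ \emph{regular for $z$} if $w_j(z)=3$ and $j\notin J(z)\cup\{i-1,i,i+1\}$.

We count the vertices of $W$ near $z$ that do not lie in a block regular for $z$. Since $w_i(z)=2$, we have $\sum_{j\ne i}(w_j(z)-3)\le2\Delta+2$. Consider a block $j\ne i$.
\begin{itemize}
\item If $j\in J(z)$, then $V_j$ contains at most $w_j(z)-2\le4(w_j(z)-3)+4$ such vertices, because pairs avoid $W$.
\item If $j\notin J(z)$, then $w_j(z)\ge3$ by Lemma~\ref{club}. When $w_j(z)\ge4$, the set $V_j$ contains at most $4(w_j(z)-3)$ such vertices.
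\end{itemize}
The remaining ones are the hole, two vertices in $V_i$, and at most six in $V_{i-1}\cup V_{i+1}$. The total is at most $4(2\Delta+2)+4\Delta+9=12\Delta+17$.

Call two near labeled vertices of $W$ \emph{partners} if each lies in a block regular for the other. By~\eqref{tight}, every vertex of $W$ is near at least $\Delta^2-12\Delta-4$ vertices of $W$. So the average number of partners of a vertex of $W$ is at least
\[
\Delta^2-12\Delta-4-2(12\Delta+17)\ge\Delta^2-37\Delta .
\]
The following claim therefore completes the proof.

\begin{claim}
Any two partners of a vertex $z$ are near.
\end{claim}

Let $u$ be a partner of $z$, and let $C\subseteq V_i$ and $C'\subseteq V_j$ be the clubs containing $z$ and $u$, respectively. Move $z$ to $V_j$ and $u$ to $V_i$. Since $j\ne i\pm1$, each now has exactly two $F$-neighbors. So both can be labeled, and $|E(F)|$ is unchanged. Two clubs were destroyed, so by optimality both $z$ and $u$ lie in new clubs. Since $j\notin J(z)$ and $i\notin J(u)$, these clubs are $C'-u+z$ and $C-z+u$. Thus the new state is optimal, $z$ is near all of $C'$, and $u$ is near all of $C$.

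Let $u'$ be another partner of $z$. If $u'\in V_j$, then $u'\in C'$, so $u'$ is near $u$. Otherwise, the previous paragraph applied to $u'$ shows that $w_i(u')=3$ counts exactly the vertices of $C$. Now swap $z$ and $u$ as above. The vertex $u'$ is still in a club. If it is not near $u$, then $w_i(u')=2$ counts the two vertices of $C-z$. These lie in a club, so they do not form a pair. This contradicts Lemma~\ref{club}.
\end{proof}

\subsection{Square Cliques Containing the Hole}\label{sec:cl}

Let $K\subseteq W$ be a nonempty square clique, and put
\[
m=|K|,\qquad e=\Delta^2+1-m,\qquad c=e/\Delta .
\]
For $u\in K$, reserve one ray from $u$ to each other vertex of $K$. The other $e$ rays from $u$ are \emph{spare}. They include all rays that end outside $K$. Let $g(u)=|N(u)\setminus K|$, and let $d(y)=|N(y)\cap K|$ for every vertex $y$. Counting rays of length $2$ that end outside $K$ gives
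\begin{equation}\label{spare}
\sum_{y\in N(u)}\bigl(\Delta-d(y)\bigr)\le e\qquad\text{for every }u\in K.
\end{equation}

Fix a reachable state $(v,\varphi)$ with $v\in K$. Let $M$ be the set of labels not used on $K$, so $|M|=e+s+1$. Let $X$ be the set of vertices of $K$ that lie in tight clubs and are not adjacent to $v$. By~\eqref{tight},
\begin{equation}\label{X}
|K\setminus X|\le13\Delta+5 .
\end{equation}
For $u\in X$, let $\sigma_u$ be the state obtained by the exchange that makes $u$ the hole. In $\sigma_u$, the set of labels not used on $K$ is still $M$, and the neighbors of $u$ have the same labels as in $\varphi$.

For $u\in K$, let $t(u)$ be the number of side hits at $u$, under $\varphi$, that fall on $M$ and come from vertices of $K$. Each label is used at most once on $K$, so
\begin{equation}\label{t}
\sum_{u\in K}t(u)\le2\Delta|M| .
\end{equation}

\begin{lemma}\label{firm}
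There are integers $f(u)$, $u\in K$, with $0\le f(u)\le g(u)$ and $\sum_{u\in K}f(u)\le(4c+6)m$, such that
\[
s+1+g(u)\le3f(u)+t(u)\qquad\text{for every }u\in X .
\]
\end{lemma}

\begin{proof}
Let $D$ be the set of labels within $1$ of a label in $M$. Call a labeled vertex $y\notin K$ \emph{firm} if $\varphi(y)\in D$ and, under $\varphi$, all but at most $12$ labels are hit at $y$. Let $f(u)$ be the number of firm neighbors of $u$. Call the other $g(u)-f(u)$ neighbors of $u$ outside $K$ \emph{idle}.

Let $u\in X$. Suppose that in $\sigma_u$ some $b\in M$ is hit at $u$ only by idle neighbors, that is, by their side hits or by rays ending at them. There are at most three of these, since they have distinct labels in $\{b-1,b,b+1\}$. At each of them, at least $13$ labels are not hit under $\varphi$. Unlabel them, give $b$ to $u$, and relabel them one at a time. This is possible, since the new labels of $v$, of $u$, and of the other two forbid at most $12$ labels. Then $U$ is labeled, a contradiction.

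So every label of $M$ is hit by a spare ray that does not end at an idle neighbor, or by a side hit from a firm vertex or from $K$. Hence $e+s+1\le e-(g(u)-f(u))+2f(u)+t(u)$, as required.

It remains to bound $\sum f(u)$. At a firm vertex $y$, at least $q-|D|-12$ labels outside $D$ are hit. Since $|D|\le3|M|$, the number of hits on $D$ at $y$ is at most $\Lambda=3e+2s+2\Delta+14$. Counting rays from $y$ through $K$ to other firm vertices gives
\[
\sum_{u\in N(y)\cap K}(f(u)-1)\le\Lambda .
\]
Multiply by $d(y)$ and sum over all firm $y$ to obtain
\[
\sum_{u\in K}(f(u)-1)\sum_{y\in N(u)\text{ firm}}d(y)\le\Lambda\sum_{u\in K}f(u).
\]
By~\eqref{spare}, the inner sum is at least $\Delta f(u)-e$. So the term of $u$ on the left is at least $\Delta f(u)^2-(\Delta+e)f(u)$, and this also holds when $f(u)=0$. Thus $\Delta\sum f(u)^2\le(\Lambda+\Delta+e)\sum f(u)$. By the Cauchy--Schwarz inequality and $s\le\Delta-3$,
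\[
\sum_{u\in K}f(u)\le\frac{\Lambda+\Delta+e}{\Delta}\,m\le(4c+6)m.\qedhere
\]
\end{proof}

\subsection{Reducible Configurations}\label{sec:red}

For the rest of Section~\ref{sec:main}, let $s=0$ and $\Delta\ge3600$. A square clique $K\subseteq W$ is \emph{large} if $e\le\Delta^2/40$. In this subsection $K$ is large and we keep the notation of Section~\ref{sec:cl}. Note that
\[
c\le\Delta/40,\qquad e\le m/39,\qquad\Delta^2\le1.026\,m .
\]
Let $A=\{u\in K:g(u)\le\Delta/2\}$.

\begin{lemma}\label{inside}
We have $\sum_{u\in A}g(u)\le2cm$, $|A|\ge0.94m$, and $|K\setminus A|\le2.13e$.
\end{lemma}

\begin{proof}
Let $B=K\setminus A$. Summing~\eqref{spare} over $u\in K$ and keeping only the terms with $y\in K$ gives $\sum_{y\in K}g(y)(\Delta-g(y))\le em$. Hence
\begin{equation}\label{AB}
\sum_{u\in A}g(u)+\sum_{u\in B}(\Delta-g(u))\le2cm .
\end{equation}
A path of length at most $2$ from $A$ to $B$ starts with an edge that leaves $K$ or ends with an edge inside $K$. Such edges are counted in~\eqref{AB}, and each accounts for at most $\Delta$ paths. Thus $|A||B|\le2em\le2m^2/39$.

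On the other hand, Lemma~\ref{firm}, \eqref{X}, and~\eqref{t} give
\[
\sum_{u\in K}g(u)\le3(4c+6)m+2\Delta(e+1)+\Delta(13\Delta+5)\le(14.1c+32)m\le0.37\Delta m .
\]
So $|B|\le0.74m$. Together with $|B|(m-|B|)\le2m^2/39$, this forces $|B|\le0.06m$. Finally, $|B|\le2em/|A|\le2.13e$.
\end{proof}

Let $Y=X\cap A$. By Lemma~\ref{inside}, \eqref{X}, and~\eqref{t},
\begin{equation}\label{Y}
\Delta|K\setminus Y|\le(2.2c+14)m\qquad\text{and}\qquad\sum_{u\in Y}\bigl(2g(u)+t(u)\bigr)\le(6.1c+1)m .
\end{equation}
For $u\in Y$, call a label \emph{unseen} if it has no direct hit at $u$ in $\sigma_u$, and let $\mu(u)$ be the number of unseen labels. The $\Delta^2$ rays from $u$ hit exactly $\Delta^2-(\mu(u)-1)$ different labels. Every unseen label lies in $M$ and has a side hit, so
\begin{equation}\label{mu}
1\le\mu(u)\le2g(u)+t(u).
\end{equation}

A vertex outside $K$ is \emph{far from $K$} if it is near at most $m/4$ vertices of $K$. There are only $em$ spare rays in total, so at most $4e$ vertices outside $K$ are not far from $K$.

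\begin{lemma}\label{far}
Let $(y,\psi)$ be any state whose hole $y$ is far from $K$. At most $10c$ vertices $w\in K$ near $y$ have the property that $\psi(w)$ is hit exactly once at $y$.
\end{lemma}

\begin{proof}
Let $S$ be the set of these vertices, and let $M_0$ be the set of $e$ labels that $\psi$ does not use on $K$. Take $w\in S$, give $\psi(w)$ to $y$, and make $w$ the hole. At most $e+2\Delta$ labels are now hit at $w$ by a spare ray or a side hit. So for all but at most $e+2\Delta$ vertices $u\in K-w$, we can next give $\psi(u)$ to $w$ and make $u$ the hole. Say that $u$ \emph{accepts} $w$ if this is possible and, in addition, $u\in A$, $u\notin N(w)$, and $u$ is not near $y$. Each $w\in S$ is accepted by at least $|A|-m/4-e-3\Delta$ vertices.

Suppose $u$ accepts $w$. After the two moves, no label of $M_0\cup\{\psi(w)\}$ is used on $K$. Each of these labels is therefore hit at $u$ by a ray ending outside $K$ or by a side hit. Such hits involve neither $y$ nor $w$, so they are already present under $\psi$.

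Let $t'(u)$ count the side hits at $u$, under $\psi$, that fall on $M_0\cup\psi(S)$ and come from $K$. If $u$ accepts $n\ge1$ vertices, then $e+n\le e+2g(u)+t'(u)$. As in~\eqref{t}, we have $\sum_{u\in K}t'(u)\le2\Delta(e+|S|)$. Summing over $u\in A$ and using Lemma~\ref{inside} gives
\[
|S|\,\bigl(|A|-m/4-e-5\Delta\bigr)\le4cm+2\Delta e\le6.1cm .
\]
The second factor on the left is at least $0.66m$, so $|S|\le10c$.
\end{proof}

\begin{lemma}\label{outW}
At most $(34.7c+30)m/\Delta$ vertices of $Y$ have a neighbor outside $W$.
\end{lemma}

\begin{proof}
For $u\in Y$, call a ray from $u$ \emph{crowded} if, in $\sigma_u$, it ends at an unlabeled vertex or in a set $V_j$ that contains at least four vertices near $u$. If $r\ge4$ rays end in $V_j$, then they hit at most $3r/4$ different labels, or at most $3r/4+1$ if block $j$ has a fourth label. Hence $u$ has at most $4(\mu(u)-1)+8=4\mu(u)+4$ crowded rays.

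Let $Y_1$ be the set of vertices of $Y$ with a neighbor outside $W$. Take $x\in Y_1$ and such a neighbor $y$. We claim that the ray $uxy$ is crowded for all but at most $\mu(x)+7$ vertices $u\in N(x)\cap Y$. This is clear if $y$ is unlabeled, so let $y\in V_j$. Since $y\notin W$, block $j$ is not tight for $u$ in $\sigma_u$. If $p_j(u)=0$, it follows that $w_j(u)\ge4$, and the ray is crowded.

If $p_j(u)>0$, then $u$ has a neighbor $w\in V_{j-1}\cup V_{j+1}$, and $w\neq v$ since $u\in X$. Also $w\ne x$, since otherwise $xy$ would be an edge of $F$ leaving the club of $x$ under $\varphi$. So in $\sigma_x$ the ray $xuw$ hits one of the at most eight labels of blocks $j-1$ and $j+1$. At most $8+(\mu(x)-1)$ rays from $x$ do so. This proves the claim.

Each $x\in Y_1$ has $\Delta$ neighbors, which lie outside $K$, in $K\setminus Y$, or in $Y$. Summing over $x\in Y_1$ gives
\[
\Delta|Y_1|\le\sum_{x\in Y}g(x)+\Delta|K\setminus Y|+\sum_{x\in Y}(\mu(x)+7)+\sum_{u\in Y}(4\mu(u)+4).
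\]
By Lemma~\ref{inside}, \eqref{Y}, and~\eqref{mu}, the right side is at most $(34.7c+30)m$.
\end{proof}

\begin{lemma}\label{edges}
There is a set $E_K$ of edges $xy$ of $G$, with $x\in Y$ and with $y\in W$ far from $K$, such that each $x\in Y$ is in at most three of them and
\[
\Delta|E_K|\ge(3\Delta-148c-133)m .
\]
\end{lemma}

\begin{proof}
Let $u\in Y$ satisfy $N(u)\subseteq W$, and work in $\sigma_u$. Every neighbor of $u$ lies in a club. Let $b$ be an unseen label. Its side hits come from at most one neighbor labeled $b-1$ and at most one labeled $b+1$, and these lie in different clubs. Suppose each of these clubs has a vertex outside $N(u)$. In each of them, swap the label of that vertex with the label of the neighbor hitting $b$. Clubs are components of $F$, so the labeling remains valid. Now $b$ is not hit at $u$, a contradiction.

Let $\mathcal C$ be the set of clubs that are contained in $N(u)$ and give a side hit on an unseen label. We have shown that $1\le\mu(u)\le6|\mathcal C|$. Suppose each club in $\mathcal C$ has at least three common neighbors other than $u$. Each such common neighbor is the end of three rays from $u$ through the club. So the rays from $u$ have at most $\Delta^2-6|\mathcal C|$ different ends, and $\mu(u)\ge6|\mathcal C|+1$, a contradiction.

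Hence some $C_u\in\mathcal C$ has at most three common neighbors. Since $v\notin N(u)$, the set $C_u$ is also a club under $\varphi$. Its block is next to a block that meets $M$. Each vertex of $C_u$ is a neighbor of $u$, so $C_u\subseteq W$.

By~\eqref{Y} and Lemma~\ref{outW}, there are at least $(\Delta-36.9c-44)m/\Delta$ such vertices $u$. For each of them, take the three edges from $u$ to $C_u$. Discard an edge if its end $y\in C_u$ lies in $K$, or lies outside $K$ and is not far from $K$. There are at most $8(e+1)$ vertices $y$ of the first kind, as they lie in at most $2|M|$ blocks, and at most $4e$ of the second kind. Each $y$ lies in only one club under $\varphi$, so it accounts for at most three discarded edges. Since $\Delta(36e+24)\le(37c+1)m$, the remaining edges satisfy the lemma.
\end{proof}

\subsection{Discharging}\label{sec:dis}

Build a family $\mathcal K$ by repeatedly choosing a large square clique of maximum size among those disjoint from all earlier choices, for as long as possible. By Lemma~\ref{average}, $\mathcal K$ is nonempty. For each $K\in\mathcal K$, fix the objects of Sections~\ref{sec:cl} and~\ref{sec:red}, and write $m_K,e_K,c_K,Y_K$ for $m,e,c,Y$. Sums below run over $K\in\mathcal K$. Let $R=|W|-\sum m_K$ be the number of vertices of $W$ that $\mathcal K$ does not cover.

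Assign to each $y\in W$ a state with hole $y$. If $y\in Y_K$ for some $K\in\mathcal K$, use the state $\sigma_y$ defined for $K$. Otherwise, use any such state. There is one discharging rule.

\medskip\noindent\textbf{Rule.} For each $K\in\mathcal K$, each edge $xy\in E_K$ with $x\in K$, and each $w\in N(x)\cap K$, the vertex $y$ sends charge $1$ to $K$ along the ray $yxw$ if, in the state assigned to $y$, the label of $w$ is hit at least twice at $y$.

\medskip
The members of $\mathcal K$ are disjoint, so no ray is used twice. By Lemma~\ref{far}, each edge $xy\in E_K$ carries charge at least $\Delta-g(x)-10c_K$. By Lemmas~\ref{inside} and~\ref{edges}, the clique $K$ receives at least
\[
\Delta|E_K|-6c_Km_K-30c_Km_K\ge(3\Delta-184c_K-133)m_K .
\]

Next we bound the charge sent by $y\in W$. All $\Delta^2+1$ labels are hit at $y$, and there are at most $\Delta^2+2\Delta$ hits. So at most $2(2\Delta-1)$ hits fall on labels that are hit more than once, and $y$ sends less than $4\Delta$.

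If $y\in Y_K$, we can say more. The vertex $y$ sends charge only to other members of $\mathcal K$, and hence only along rays that are spare for $K$. Suppose $n\le e_K$ spare rays from $y$ hit the set $M$ of $K$, and let $\pi\le2g(y)+t(y)$ be the number of side hits on $M$ at $y$. All $e_K+1$ labels of $M$ are hit, so $y$ sends at most
\[
(e_K-n)+2(n+\pi-e_K-1)\le2\pi\le2\bigl(2g(y)+t(y)\bigr).
\]

By~\eqref{Y}, the total charge sent is at most $4\Delta R+\sum(21c_K+58)m_K$. Comparing this with the total charge received gives $4\Delta R\ge\sum(3\Delta-205c_K-191)m_K$. Since $\Delta\ge3600$,
\begin{equation}\label{lower}
R\ge\sum(0.736-0.0143c_K)\,m_K .
\end{equation}

We now bound $R$ from above. Let $z\in W$ satisfy $\delta(z)\le\Delta^2/40$, and let $K_z$ be a largest square clique in $W$ containing $z$. Then $K_z$ meets a member of $\mathcal K$, and the first member $K$ that it meets has $|K|\ge|K_z|$. A vertex of $K\cap K_z$ is near every other vertex of $K\cup K_z$, so $|K\cup K_z|\le\Delta^2+1$ and $|K\cap K_z|\ge0.9\Delta^2$. Hence $z$ is in $K$, or is outside $K$ and not far from $K$. Moreover, $z$ lies in no other member of $\mathcal K$, since it is near at most $\Delta^2$ vertices.

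It follows that every vertex $z$ of a member $K$ of $\mathcal K$ has $\delta(z)\ge e_K$, and that all but at most $\sum4e_K$ uncovered vertices $z$ have $\delta(z)>\Delta^2/40$. By Lemma~\ref{average},
\[
\sum e_Km_K+\frac{\Delta^2}{40}\Bigl(R-\sum4e_K\Bigr)\le37\Delta\Bigl(R+\sum m_K\Bigr).
\]
Divide by $\Delta$, and use $\Delta e_K/10\le0.11c_Km_K$ and $\Delta/40-37\ge53$. We get
\[
0.89\sum c_Km_K+53R\le37\sum m_K .
\]
By~\eqref{lower}, the left side is at least $\sum(39+0.13c_K)m_K$. This contradiction proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{additive}}\label{sec:add}

For $\Delta\le2$, the theorem follows from the bound $\Delta^2+\Delta$ of~\cite{CK}. For $3\le\Delta\le412$, it follows from the bound $\Delta^2+\Delta-2$ of~\cite{Go}. Let $\Delta\ge413$, suppose the theorem fails, and apply Sections~\ref{sec:opt} and~\ref{sec:cl} with $s=410$.

By Lemma~\ref{average}, there is a square clique $K\subseteq W$ with $c\le37$. Then $m\ge\Delta^2-37\Delta\ge0.91\Delta^2$ and $|M|\le38\Delta$, and~\eqref{X} gives $|X|\ge0.965m$. Since $f(u)\le g(u)$, Lemma~\ref{firm} gives $411\le2f(u)+t(u)$ for every $u\in X$. Summing over $X$ and using~\eqref{t}, we obtain
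\[
396m\le411|X|\le2(4\cdot37+6)m+76\Delta^2\le392m,
\]
a contradiction.\qed

\section{Open Questions}

\begin{itemize}
\item Decide Conjecture~\ref{conj} in the range $3\le\Delta<3600$, which our argument does not reach.
\item Find the best constant in Lemma~\ref{average}. Both $3600$ and $410$ are roughly proportional to the constant $37$ obtained there.
\item In an $L(p,1)$-labeling, adjacent vertices need labels at least $p$ apart. By~\cite{HRS}, the labels $0,\ldots,\Delta^2$ suffice once $\Delta$ is large in terms of $p$, and $K_{\Delta+1}$ shows that $\Delta\ge p$ is necessary. Decide whether a threshold linear in $p$ is enough.
\end{itemize}

\end{document}
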